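\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}
\parskip \medskipamount
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\one}{\mathbf{1}}

\title{A short proof of the active phase in biased activated random walk}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section*{Abstract}
We study activated random walk on $\Z^d$ with biased jumps.
Taggi proved that its critical density is less than one, with one explicit
bound for $d=1$ and a weaker one for $d\geq 2$. Rolla and Tournier extended
the first bound to every dimension. We give a one-page proof of that bound,
valid in every dimension, by adding particles to a box one at a time.
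It needs no ghost explorers, variance estimates, particle-wise construction
or mass transport.

\section{Introduction}
Activated random walk (ARW) is a system of particles on $\Z^d$, each of them
active or sleeping. An active particle jumps at rate $1$, with steps drawn
from a distribution $p(\cdot)$. When it is alone at its site, it also falls
asleep at rate $\lambda\in(0,\infty)$. A sleeping particle stays in place
and wakes up when another particle arrives. At time zero all particles are
active, and the numbers of particles at the sites are i.i.d.\ with finite
mean $\mu$.

The system \emph{fixates} if every finite set is free of active particles
from some time on. Otherwise it \emph{stays active}. As in \cite{Taggi16},
the \emph{critical density} $\mu_c$ is the infimum of the densities at which
the system with Bernoulli initial condition stays active with positive
probability. All the proofs below apply to any i.i.d.\ initial condition.

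Rolla and Sidoravicius \cite{RS} asked whether $\mu_c<1$.
Taggi \cite{Taggi16} answered this for biased jumps, with separate arguments
for $d=1$ and $d\geq2$. Rolla and Tournier \cite{RT} simplified his
one-dimensional argument and made it work in all dimensions. Their proof,
which is also the one in the survey \cite{Rolla}, is the simplest that we
know. It rests on a criterion: the system stays active if a positive fraction
of the particles leaves a large box. Most of their work goes into this
criterion. It requires a construction of the infinite system with labelled
particles, a two-colour comparison lemma, and a theorem of Amir and
Gurel-Gurevich \cite{AGG} proved by mass transport. The later upper bounds
for transient walks in \cite{Taggi19,JKM,KM} also rely on the criterion or on
\cite{AGG}. Our purpose is to give a proof which uses none of this.

Let $\mathbf m=\sum_z p(z)\,z$ be the mean step. If $\mathbf m\neq\mathbf 0$,
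choose $\mathbf v\in\mathbb R^d$ with $\mathbf m\cdot\mathbf v>0$ and put
\[
\cH=\{z\in\Z^d:\ z\cdot\mathbf v\leq0\},
\qquad
F=E\big[(1+\lambda)^{-\ell_{\cH}}\big].
\]
Here $\ell_{\cH}$ is the number of times $n\geq0$ at which a discrete-time
walk from the origin, with step distribution $p$, lies in $\cH$. By the law
of large numbers $\ell_{\cH}$ is almost surely finite. Hence $F>0$, and
$F\to1$ as $\lambda\to0$.

\begin{theorem}\label{thm:main}
Let $d\geq1$, and let $p$ have finite support and mean
$\mathbf m\neq\mathbf 0$. If $\mu>1-F$, then ARW stays active almost surely.
In particular,
\[
\mu_c\leq 1-F.
\]
\end{theorem}

With $\mathbf v$ along a coordinate axis, this is
\cite[Theorem 1]{Taggi16} when $d=1$. When $d\geq2$ it implies the bound
$\mu_c\leq 1/(1+F)$ of \cite[Theorem 2]{Taggi16}, since $1-F<1/(1+F)$.
The statement in all dimensions is due to \cite{RT}; our contribution is the
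proof.

The remaining theorem of \cite{Taggi16} says that $\mu_c$ depends on $p$.
For completeness we derive it too, by a known argument.

\begin{theorem}\label{thm:depend}
Let $d=1$, $p(1)=q$ and $p(-1)=1-q$. Then $\mu_c=\frac{\lambda}{1+\lambda}$
if $q\in\{0,1\}$, and $\mu_c>\frac{\lambda}{1+\lambda}$ if $0<q<1$.
\end{theorem}

Section \ref{sec:words} explains the idea and its sources.
Section \ref{sec:DF} sets up the standard representation of the model.
Theorem \ref{thm:main} is proved in Section \ref{sec:proof}, and
Theorem \ref{thm:depend} in Section \ref{sec:lower}.

\section{Some words on the proof}\label{sec:words}
Run the system in a box $V$, stopping the particles that leave it.
One more active particle contributes at most one more exit, in distribution,
and the site of that exit is \emph{independent} of all the other exits.
We use this observation twice.

First, add one particle to every site of $V$. This creates at most $|V|$
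exits on average. In the filled box the original particles can all walk out,
because they are never alone. The added particles, released in the order
given by the drift, then get out with probability at least $F$ each. So the
original system has at least $(\mu-1+F)|V|$ exits on average.

Second, disregard the first $K$ exits from each boundary site. This removes
only $o(|V|)$ exits. A new particle now raises the count only if it leaves
from a site that already has $K$ exits. That site is independent of the rest
of the system, so under fixation this is unlikely when $K$ is large.
Building the configuration particle by particle, we find that a fixating
system has $o(|V|)$ exits on average. The two estimates are incompatible
when $\mu>1-F$.

Several ingredients are borrowed. The constant $F$ and the ordering along the
drift are from \cite{Taggi16}, and counting exits in expectation is from
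\cite{RT}. Forcing one extra particle out of the box before stabilizing the
others is a device of Taggi \cite{Taggi19} and of Junge, Kaufman and Meisel
\cite{JKM}, who use it to compare expected numbers of visits to a site.
That extra particles cross a filled box freely underlies the exact sampling
theorem of Levine and Liang \cite{LL}.

What is new, to our knowledge, is to apply the extra-particle comparison to a
truncated count of exits. This replaces the whole proof of the
Rolla--Tournier criterion. Filling the box also shortens the counting
argument, even for $d=1$. The proofs in \cite{Taggi16,RT} first level the
configuration, and then stop particles at empty sites and restart them later.
Here there is no levelling, and each particle takes a single turn.

\section{Diaconis--Fulton representation}\label{sec:DF}
The material of this section is standard \cite{RS,Rolla}. It does not require
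a bias, only $p(0)<1$.

Each site $x$ carries an infinite stack of \emph{instructions}. All
instructions are independent. Each one is ``sleep'' with probability
$\lambda/(1+\lambda)$, and ``jump to $x+z$'' with probability
$p(z)/(1+\lambda)$. To \emph{topple} $x$ is to execute its first unused
instruction. A jump moves one particle, and all the particles at the arrival
site are then active. A sleep instruction puts the particle at $x$ to sleep
if it is alone, and otherwise does nothing.

A toppling is \emph{legal} if the site holds an active particle. It is
\emph{acceptable} if the site holds any particle. For a finite sequence
$\alpha$ of topplings, $u_\alpha(x)$ is the number of topplings at $x$.
The letters $\eta,\eta'$ always denote configurations in which every particle
is active, viewed as functions $\Z^d\to\{0,1,2,\dots\}$. We recall the least
action principle together with its proof.

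\begin{lemma}[Least action]\label{lem:lap}
Let $\eta\leq\eta'$ and let $V$ be finite. Let $\beta$ be a legal sequence
for $\eta$ which topples only sites of $V$. Let $\alpha$ be an acceptable
sequence for $\eta'$ which leaves no active particle in $V$. Then
$u_\beta\leq u_\alpha$.
\end{lemma}

\begin{proof}
If not, stop $\beta$ just before it first exceeds $u_\alpha$, say at
$x\in V$. The two sequences have then used the same instructions at $x$, and
$\alpha$ has brought at least as many particles to $x$. The stopped $\beta$
leaves an active particle at $x$, while $\alpha$ leaves at most one particle
there. So both leave exactly one, and after $\alpha$ it is asleep. Hence the
last instruction used at $x$ is a sleep instruction. In $\beta$, the site was
occupied when that instruction was used, and no particle has left since.
So the particle was alone and none has arrived since. It is therefore asleep,
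a contradiction.
\end{proof}

We always choose the next toppling without looking at unused instructions.
Thus, at any finite stopping time, the unused instructions are independent of
the past and have their original law.

To \emph{escort} a particle out of a finite set $V$ is to topple its current
site repeatedly, letting this particle make the jumps, until it leaves $V$.
These topplings are acceptable. The particle performs a random walk with step
distribution $p$, so it leaves $V$ almost surely. No other particle moves or
falls asleep.

Escorting all the particles empties $V$. By Lemma \ref{lem:lap}, legal
toppling in $V$ therefore terminates almost surely. We call this the
\emph{stabilization} of $\eta$ in $V$. By the same lemma, the number
$u_{V,\eta}(x)$ of topplings at $x$ does not depend on their order, and is
nondecreasing in $V$ and in $\eta$. Put $u_\eta=\sup_V u_{V,\eta}$.

We write $\cP,\cE$ for probability and expectation over the instructions.
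We write $\cP^\nu,\cE^\nu$ when $\eta$ is also random, with the i.i.d.\
initial law $\nu$, independently of the instructions. The link with the
continuous-time process is the only result that we quote without proof.

\begin{lemma}[{\cite[Lemma 4]{RS}}]\label{lem:01}
The probability that ARW with initial law $\nu$ stays active equals
$\cP^\nu(u_\eta(0)=\infty)$, and it is either $0$ or $1$.
\end{lemma}

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}
Let $V=\{-L,\dots,L\}^d$, and let $\partial V$ be the set of sites of $V$
from which one jump can leave $V$. Since $p$ has finite support,
$|\partial V|/|V|\to0$ as $L\to\infty$. For $x\in V$, let $h(x,y)$ be the
probability that a walk started at $x$ makes its first jump out of $V$ from
$y$. Thus $\sum_{y\in\partial V}h(x,y)=1$.

For a deterministic $\eta$, write $|\eta|=\sum_{x\in V}\eta(x)$. Let
$N_\eta(y)$ be the number of jumps from $y$ to the outside of $V$ in the
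stabilization of $\eta$ in $V$. Note that $N_\eta(y)\leq u_\eta(y)$.
For an integer $K\geq0$, define
\[
\Psi_K(\eta)=\sum_{y\in\partial V}\cE\big[(N_\eta(y)-K)^+\big].
\]
In particular, $\Psi_0(\eta)$ is the expected number of particles that leave
$V$.

\begin{lemma}[One more particle]\label{lem:one}
For every $\eta$, every $x\in V$ and every integer $K\geq0$,
\[
\Psi_K(\eta+\delta_x)-\Psi_K(\eta)
\ \leq\ \sum_{y\in\partial V}h(x,y)\,\cP\big(u_\eta(y)\geq K\big)
\ \leq\ 1.
\]
\end{lemma}

\begin{proof}
Escort the extra particle out of $V$. The site $Y$ from which it leaves has
law $h(x,\cdot)$, and the configuration left in $V$ is $\eta$. Stabilize it
with the unused instructions. The exit counts $N'$ of this second stage have
the law of $N_\eta$ and are independent of $Y$. By Lemma \ref{lem:lap}, every
instruction used in the stabilization of $\eta+\delta_x$ is used in one of
the two stages. Hence $N_{\eta+\delta_x}(y)\leq N'(y)+\one\{Y=y\}$, and so
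\[
(N_{\eta+\delta_x}(y)-K)^+\leq (N'(y)-K)^++\one\{Y=y\}\,\one\{N'(y)\geq K\}.
\]
Take expectations, use $N_\eta\leq u_\eta$, and sum over $y$.
\end{proof}

\begin{lemma}[The filled box]\label{lem:full}
For every $\eta$, we have $\Psi_0(\eta+\one_V)\geq|\eta|+F\,|V|$.
\end{lemma}

\begin{proof}
Call the added particles \emph{guards}. First escort the $|\eta|$ other
particles out of $V$. They are never alone in $V$, so these topplings are
legal.

Then take the sites $x\in V$ in nondecreasing order of $x\cdot\mathbf v$.
Escort the guard of $x$, but abandon it for good if it uses a sleep
instruction at a site of $x+\cH$. The guard is active when its turn begins,
because until then $x$ has been toppled only with a second particle present.
During its turn, every site of $V\setminus(x+\cH)$ still holds its own guard,
so sleep instructions there have no effect. Hence these topplings are legal
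too.

At each visit of the guard's walk to $x+\cH$, the next instruction is a jump
with probability $1/(1+\lambda)$, independently of the steps of the walk.
So the guard leaves $V$ with probability at least
$E[(1+\lambda)^{-\ell_{\cH}}]=F$. Completing the stabilization can only add
exits.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Applying Lemma \ref{lem:one} once for each guard gives
$\Psi_0(\eta+\one_V)\leq\Psi_0(\eta)+|V|$. So by Lemma \ref{lem:full},
\begin{equation}\label{eq:many}
\Psi_0(\eta)\geq|\eta|-(1-F)\,|V|.
\end{equation}
Next, start from the empty configuration, where $\Psi_K=0$, and add the
particles of $\eta$ in $V$ one at a time. Lemma \ref{lem:one} and the
monotonicity of $u_\eta$ in $\eta$ give
\begin{equation}\label{eq:few}
\Psi_0(\eta)\ \leq\ K|\partial V|+\Psi_K(\eta)
\ \leq\ K|\partial V|+\sum_{x\in V}\sum_{y\in\partial V}
h(x,y)\,\eta(x)\,\cP\big(u_\eta(y)\geq K\big).
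\end{equation}
Now average \eqref{eq:many} and \eqref{eq:few} over $\eta$ and divide by
$|V|$. For any $R\geq1$ we have $\eta(x)\leq R+(\eta(x)-R)^+$, so translation
invariance yields
\[
\mu-(1-F)\ \leq\ K\frac{|\partial V|}{|V|}
+R\,\cP^\nu\big(u_\eta(0)\geq K\big)+\cE^\nu\big[(\eta(0)-R)^+\big].
\]
The left-hand side is positive. Fix $R$ so that the last term is smaller than
it; for a Bernoulli initial condition, $R=1$ makes that term zero. Letting
$L\to\infty$ and then $K\to\infty$, we obtain
$\cP^\nu(u_\eta(0)=\infty)>0$. By Lemma \ref{lem:01}, ARW stays active almost
surely.
\end{proof}

\section{Lower bound}\label{sec:lower}
The argument of this section is the weak stabilization of Stauffer and Taggi
\cite{ST}, with repeated chances to sleep as in \cite{JKM,KM}. A sharper
bound is proved in \cite{KM}.

\begin{proof}[Proof of Theorem \ref{thm:depend}]
Put $s=\lambda/(1+\lambda)$ and $r=2q(1-q)/(1+\lambda)^2$. If $q\in\{0,1\}$,
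then $\ell_{\cH}=1$ and Theorem \ref{thm:main} gives $\mu_c\leq s$. It thus
suffices to show, for every $q$, that activity at density $\mu$ implies
$\mu\geq s/(1-r)$. Assume activity. By Lemma \ref{lem:01},
$a_n:=\cP^\nu(u_{[-n,n],\eta}(0)\geq1)$ tends to $1$.

Let $V=[-L,L]$ and $|x|\leq L-n$, where $n\geq1$. Topple legally in $V$ until
$x$ holds an active particle. By monotonicity, this happens with probability
at least $a_n$. Then begin a \emph{round}. Topple legally in $V$ for as long
as possible, but never topple $x$ while it holds a single particle. At the
end, the only active particle in $V$ is alone at $x$. Now topple $x$. With
probability $s$ the particle sleeps, and the stabilization ends with $x$
occupied. With probability $r$ it jumps and the next instruction at the
arrival site is a jump back to $x$. In that case we execute this instruction
and begin a new round.

Therefore $x$ is occupied after the stabilization with probability at least
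$a_n\,s\sum_{k\geq0}r^k$. The number of particles in $V$ cannot increase, so
\[
\mu\,(2L+1)\ \geq\ \big(2(L-n)+1\big)\,\frac{a_n\,s}{1-r}.
\]
Let $L\to\infty$ and then $n\to\infty$.
\end{proof}

\section{Concluding remarks}
Inequality \eqref{eq:few} does not use the bias. For any finitely supported
$p$ with $p(0)<1$, it shows that fixation implies
$\cE^\nu[\Psi_0(\eta)]=o(|V|)$. This is the criterion of Rolla and Tournier
for such walks, so other arguments based on that criterion can also do
without the particle-wise construction.

Apart from the final appeal to Lemma \ref{lem:01}, Section \ref{sec:proof}
does not use independence of the initial occupation numbers. It shows that
$u_\eta(0)=\infty$ with positive probability under every
translation-invariant law on active configurations with finite density
$\mu>1-F$.

\end{document}
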